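\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nil}{\varnothing}
\newcommand{\one}{{\bullet}}
\newcommand{\prog}{\operatorname{prog}}
\newcommand{\chain}[1]{\langle #1\rangle}

\title{The Amortized Cost of Leftist Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the amortized number of comparisons made by the leftist heap of
Crane and Knuth. Deleting the minimum of $n$ items takes at most about
$2\log_2 n$ comparisons. Schoenmakers proved an amortized lower bound of
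$\log_\varphi n\approx 1.44\log_2 n$, where $\varphi$ is the golden ratio, and
conjectured that it is tight, as it is for skew heaps and weight-biased leftist
heaps. We disprove the conjecture and close the gap: if melds have amortized cost
$O(\log n)$, then deletions have amortized cost at least
$2\log_2 n-O(\log\log n)$. The leading constant remains~$2$ even when a meld may
be charged $n/(\log n)^{1+\epsilon}$.

The lower bound holds whether or not subtrees of equal rank are exchanged. It
cannot be attributed to the small number of bits in a rank: we show that a
balance field only $b$~bits longer gives the leading constant
$1/\log_2\varphi+2^{3-b}$, with the same worst-case bounds.
\end{abstract}

\section{Introduction}

This paper concerns the number of comparisons made by leftist heaps over a
sequence of operations. A {\em meldable heap} stores items with ordered keys. One
can create a heap with a single item, {\em meld} two heaps into one, and delete
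the item with the least key. An insertion is a meld with a single item. The
leftist heap was invented by Crane~\cite{Crane} and simplified by
Knuth~\cite[Section~5.2.3]{Knuth}. It is a standard implementation of these
operations, in both imperative and functional programming~\cite{Tarjan,Okasaki}.

A leftist heap is a binary tree whose keys increase along every downward path. We
write $|x|$ for the number of nodes of a tree~$x$. The {\em rank} $r(x)$ is the
least depth of an empty subtree of~$x$. The leftist condition requires that, at
each node, the left subtree have rank at least that of the right subtree. Hence
the {\em right spine}, the path from the root that follows right children, has
exactly $r(x)\le\log(|x|+1)$ nodes. (Logarithms are binary unless a base is
shown.)

Algorithm~\ref{alg:meld} melds two heaps by merging their right spines and then
restoring the leftist condition from the bottom up. A deletion removes the root
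and melds its two subtrees. When two siblings have equal rank, either order is
allowed. Many implementations leave them in place, whereas the version
in~\cite{Sch24} exchanges them. We allow any {\em tie rule} that is deterministic
and does not inspect keys.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Procedure{Meld}{$x$, $y$}
  \State \textbf{if} one of $x$, $y$ is empty \textbf{then return} the other
  \State \textbf{if} $\mathit{key}(y)<\mathit{key}(x)$ \textbf{then} exchange $x$ and $y$
  \State $\mathit{right}(x)\gets\textsc{Meld}(\mathit{right}(x),y)$
  \State Put a subtree of $x$ of greater or equal rank on the left, using the tie rule if needed
  \State $r(x)\gets r(\mathit{right}(x))+1$
  \State \textbf{return} $x$
\EndProcedure
\end{algorithmic}
\caption{Melding two leftist heaps.}
\label{alg:meld}
\end{algorithm}

There are two common measures of cost. One counts comparisons between keys. The
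other counts all the nodes on the two spines, and is at least as
large.\footnote{The algorithm of~\cite{Sch24} continues down the remaining spine
after the other is exhausted. The only effect on the tree is to exchange some
siblings of equal rank, and our proofs apply to that version unchanged.}
We prove lower bounds for the first measure and upper bounds for the second, so
all our results hold for both. A single operation on $n$ items costs at most
$2\log(n+1)$. The question is whether deletions can keep costing this much.

\begin{definition}\label{def:valid}
Let $f$ and $g$ be nonnegative, nondecreasing functions. Charge $f(1)$ for
creating a one-item heap, $f(n)$ for a meld whose result has $n$ items, and $g(n)$
for a deletion from a heap of $n$ items. The pair $(f,g)$ is an {\em amortized
bound} if, for every sequence of operations that starts with no heaps, the total
cost is at most the total charge.
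\end{definition}

Every analysis by a nonnegative potential gives an amortized bound in this sense.
Some restriction on~$f$ is needed for a lower bound on~$g$. As noted
in~\cite{Sch24}, a potential proportional to $n\log n$ moves the cost of deletions
onto melds, and makes $f$ linear.

Amortization lowers the constant~$2$ for two close relatives of the leftist heap.
The skew heap of Sleator and Tarjan~\cite{ST} exchanges the subtrees of every node
on the merged path. Kaldewaij and Schoenmakers~\cite{KS} proved an amortized bound
of $\log_\varphi n\approx1.44\log n$ for its melds and deletions, and
Schoenmakers~\cite{Sch97} showed that this is tight. The weight-biased leftist
heap of Cho and Sahni~\cite{CS} compares sizes in place of ranks.
Schoenmakers~\cite{Sch24} proved that $\log_\varphi n$ is tight for it as well.

For the original, rank-biased heap, \cite{Sch24} obtained only the lower bound
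$\log_\varphi n$. That paper asked whether the amortized cost of a deletion is
$\log_\varphi n$, or $2\log n$, or in between, and conjectured the first answer.
Walch, Moser, Schoenmakers and Zuleger~\cite{WMSZ} have since studied automated
analyses of these heaps. We know of no earlier improvement to either end of the
gap. Our main result is that the answer is $2\log n$.

\begin{theorem}\label{thm:main}
Fix a tie rule, and let $(f,g)$ be an amortized bound for leftist heaps with
\begin{equation}\label{eq:summable}
  \sum_{j\ge0} f(2^j)/2^j ~<~ \infty .
\end{equation}
Then $g(n)\ge(2-o(1))\log n$. If $f(n)=O(\log n)$, then
$g(n)\ge 2\log n-O(\log\log n)$.
\end{theorem}

Condition~(\ref{eq:summable}) says that building a heap by repeatedly melding
heaps of equal size is charged $O(n)$ in total. It holds, for instance, when
$f(n)=O(n/(\log n)^{1+\epsilon})$ for some $\epsilon>0$. Table~\ref{tab:bounds}
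compares the old and new bounds.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lll}
Heap & Upper bound & Lower bound \\ \hline
Skew & $\log_\varphi n$ \cite{KS} & $\log_\varphi n$ \cite{Sch97} \\
Weight-biased & $\log_\varphi n$ \cite{Sch24} & $\log_\varphi n$ \cite{Sch24} \\
Rank-biased (earlier) & $2\log n$ \cite{Crane,Knuth} & $\log_\varphi n$ \cite{Sch24} \\
Rank-biased & $2\log n$ \cite{Crane,Knuth} & $2\log n$ [Theorem~\ref{thm:main}] \\
$b$-rounded & $\log_\varphi n+2^{3-b}\log n$ [Theorem~\ref{thm:rounded}] &
\end{tabular}
\end{center}
\caption{Leading terms of the amortized cost of a deletion.}
\label{tab:bounds}
\end{table}

The lower bound exploits the fact that ranks say little about sizes. A spine of
about $k$ nodes can carry a left subtree of rank greater than~$k$ at every node.
We operate such a spine as a queue. Each deletion takes the subtree at the top,
traverses both its spine and the queue, and puts the subtree back at the bottom.
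This costs about $2k$ comparisons, but it uses up two new nodes at the bottom. A
long path would supply those nodes, but building it is charged too much. We
therefore store the supply in a balanced tree, and use a sequence of queues to
unpack that tree during the deletions.

Section~\ref{sec:shapes} reduces the problem to one about trees without keys.
Section~\ref{sec:lower} constructs the queues, proves Theorem~\ref{thm:main}, and
determines which pairs of logarithmic bounds are possible.
Section~\ref{sec:rounded} introduces the $b$-rounded heaps in the last line of the
table; it does not depend on the two sections before it. We finish with some open
questions.

\section{Shapes and shuffles}\label{sec:shapes}

As in the lower bounds of~\cite{Sch97,Sch24}, we work with unlabeled trees. We
also forget the order of siblings, which makes the argument independent of the tie
rule.

A {\em shape} is either the empty shape~$\nil$ or an unordered pair $[A,B]$ of
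shapes. Ranks depend only on shapes: $r(\nil)=0$ and
$r([A,B])=1+\min\{r(A),r(B)\}$. We write $\one=[\nil,\nil]$ for a single node, and
\[
  \chain{S_1,\ldots,S_p;T} ~=~ [S_1,[S_2,\ldots,[S_p,T]\ldots]] .
\]
Since pairs are unordered,
\begin{equation}\label{eq:turn}
  \chain{S_1,\ldots,S_{p-1},S_p;T} ~=~ \chain{S_1,\ldots,S_{p-1},T;S_p}.
\end{equation}
The right spine of a leftist heap always enters a subtree of least rank.
Therefore, if
\begin{equation}\label{eq:forced}
  r(S_j) ~>~ r(T)+p-j \qquad\text{for } 1\le j\le p,
\end{equation}
then the spine of a heap of shape $\chain{S_1,\ldots,S_p;T}$ consists of $p$ nodes
with left subtrees $S_1,\ldots,S_p$, followed by the spine of~$T$.

A meld arranges the nodes of two spines in a {\em shuffle}, that is, a list which
preserves the order of each spine. If the nodes in this list had left subtrees
$U_1,\ldots,U_q$, then the result has shape $\chain{U_1,\ldots,U_q;\nil}$. In
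particular, a subtree whose spine forms the end of the list keeps its shape. Each
node in the list that precedes some node of the other spine costs one comparison
between keys.

The next lemma lets us choose shuffles freely.

\begin{lemma}\label{lem:keys}
Run a sequence of operations on nodes without keys, starting with no heaps and
choosing an arbitrary shuffle in each meld and each deletion. Then there are
distinct keys for the nodes with which Algorithm~\ref{alg:meld} performs exactly
these shuffles.
\end{lemma}

\begin{proof}
The trees are determined by the shuffles, since the tie rule ignores keys. Extend
the sequence, with any shuffles, until all nodes have been deleted. Give the $j$-th
deleted node the key~$j$.

A meld never removes a descendant from a node~$u$. This is clear if $u$ is on
neither spine. If $u$ is on a spine, its descendants are its left subtree, the
later nodes of that spine, and their left subtrees; all of these remain below~$u$.
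Only roots are deleted. Hence, if $u$ is ever a proper ancestor of~$v$, then $u$ is
deleted first and has the smaller key. So all the trees are heap ordered. After a
meld, the nodes of the chosen shuffle form a downward path, so the shuffle is in
increasing order of keys.
\end{proof}

We also need to build a prescribed shape. The construction is that
of~\cite[Appendix~A]{Sch24}; we record its charge.

\begin{lemma}\label{lem:build}
Let $T$ be a nonempty shape, and let $T_v$ denote its subtree at node~$v$. A heap
of shape~$T$ can be built without deletions, at a total charge of at most
$|T|\,f(1)+2\sum_v f(|T_v|)$.
\end{lemma}

\begin{proof}
Let $T=[A,B]$, and build $A$ and~$B$ recursively. Create a new node~$v$, and meld
it with~$A$, placing $v$ first. The result has shape $[A,\nil]$, and $v$ is its
only spine node. Meld this heap with~$B$, again placing $v$ first, to get $[A,B]$.
Melds with an empty heap are omitted. This uses one creation and at most two melds,
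each with at most $|T|$ items.
\end{proof}

\section{Lower bound for leftist heaps}\label{sec:lower}

Fix an integer $k\ge3$. Section~\ref{sec:step} describes one deletion of cost at
least~$2k$. Section~\ref{sec:calls} arranges a long sequence of such deletions,
and Section~\ref{sec:proof} bounds the charge for building the initial heap.

\subsection{Queues and programs}\label{sec:step}

\begin{definition}
A {\em program} is a list $P=(e_1,\ldots,e_t)$ of $t\ge2$ shapes of rank~$1$,
called its {\em entries}. Its shape is
$\prog(P)=\chain{e_1,\ldots,e_{t-1};e_t}$. A {\em queue} is a shape presented as
\[
  Q ~=~ \chain{S_1,\ldots,S_{k-1};\prog(P)},
\]
where $P$ is a program and each {\em member} $S_j$ has rank at least $k+1$.
\end{definition}

Every $\prog(P)$ has rank~$2$. Its spine consists of its root and the root of one
entry, which we call the {\em head} of the queue. If $t\ge3$, then
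$\prog(P)=[e_1,\prog(e_2,\ldots,e_t)]$ has subtrees of ranks $1$ and~$2$, so the
head is~$e_1$. If $t=2$, either entry may be the head.

A queue satisfies~(\ref{eq:forced}), because $k+1>2+(k-1)-j$ for $j\ge1$. Its
spine thus consists of $k-1$ nodes carrying the members, the root of $\prog(P)$,
and the root of the head. So a queue has rank exactly $k+1$, and one queue can be a
member of another.

\begin{lemma}\label{lem:step}
Let $Q=\chain{S_1,\ldots,S_{k-1};\prog(e_1,\ldots,e_t)}$ be a queue with $t\ge3$,
and let $r(X)\ge k+1$. A deletion from a heap of shape $[X,Q]$ can be made to use
at least $2k$ comparisons and to produce the shape
\begin{equation}\label{eq:step}
  \bigl[\,S_1,\ \chain{S_2,\ldots,S_{k-1},X';\prog(e_2,\ldots,e_t)}\,\bigr].
\end{equation}
Here $r(X')\ge k+1$, and we may use any applicable one of the following rules.
\begin{description}
\item[\rm (a)] With no further hypothesis, $X'$ is $X$ with one empty subtree
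  replaced by~$e_1$.
\item[\rm (b)] If $X$ is a queue, and either its head or $e_1$ is~$\one$, then
  $X'$ is $X$ with its head replaced by another shape of rank~$1$.
\item[\rm (c)] If $X$ is a queue whose program has two entries, and
  $e_1=[\prog(P),\nil]$ for a program~$P$, then $X'$ is a queue with the same
  members as~$X$. Its program consists of the two old entries, in some order,
  followed by the entries of~$P$.
\end{description}
\end{lemma}

\begin{proof}
The deletion melds $X$ with~$Q$. The first $k$ spine nodes of~$Q$ have left
subtrees $S_1,\ldots,S_{k-1}$ and $\prog(e_2,\ldots,e_t)$. Its last spine node is
the root of~$e_1$. We choose the shuffle that lists the first $k$ nodes of~$Q$,
then the first $p$ nodes of~$X$, then the root of~$e_1$, and then any remaining
nodes of~$X$. The result is
\[
  \chain{S_1,\ldots,S_{k-1},\prog(e_2,\ldots,e_t);X'},
\]
where $X'$ is a meld of $X$ with~$e_1$. By~(\ref{eq:turn}), this is the
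shape~(\ref{eq:step}). We will always take $p\ge k$. Each of the first $k+p$ nodes
precedes a node of the other spine, so there are at least $2k$ comparisons.

For~(a), take $p=r(X)$. This replaces the empty subtree at the end of the spine
of~$X$ by~$e_1$, which cannot lower the rank.

For~(b), let $h$ be the head of~$X$. If $e_1=\one$, take $p=k$; this replaces $h$
by $[\nil,h]$. Otherwise $h=\one$, and $p=k+1$ replaces $h$ by $[\nil,e_1]$. Both
replacements have rank~$1$.

For~(c), let $h$ be the head of~$X$ and let $h'$ be its other entry. Take $p=k$.
The root of~$e_1$ has left subtree $\prog(P)$, so the subtree $[h',h]$ of~$X$
becomes $[h',[\prog(P),h]]=\chain{h',h;\prog(P)}$. This is the shape of the stated
program.

In (b) and~(c), $X'$ is a queue and so has rank $k+1$.
\end{proof}

We call this deletion a {\em step of~$Q$ with partner~$X$}. The second subtree
in~(\ref{eq:step}) is again a queue, and we keep calling it~$Q$. We likewise keep
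the names of the partners as they change. A step consumes the first entry of the
program, moves the partner to the back of the queue, and makes the first member the
next partner. A {\em round} consists of $k$ steps of~$Q$. Its partners are
$X,S_1,\ldots,S_{k-1}$, in this order. Afterwards the heap again has the form
$[X,Q]$, with the members in their original positions.

\subsection{Running one queue from another}\label{sec:calls}

If the partner $X$ is itself a queue, then the heap $[X,Q]=[Q,X]$ also allows steps
of~$X$ with partner~$Q$. Thus $Q$ can pass a program to one of its members by
rule~(c), and one round later wait while that member runs the program.

Define programs $P_0,P_1,\ldots$, each with $4k$ entries, as follows. All entries
of~$P_0$ are~$\one$. For $i\ge1$, entries $1$ and $2k+1$ of~$P_i$ are
$[\prog(P_{i-1}),\nil]$, and all its other entries are~$\one$.

\begin{definition}
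A queue is {\em idle} if its program has two entries. Every queue is a {\em
$0$-queue}. For $i\ge1$, an {\em $i$-queue} is a queue whose second member is an
idle $(i-1)$-queue. An $i$-queue is {\em loaded} if its program consists of two
arbitrary entries followed by the entries of~$P_i$.
\end{definition}

\begin{lemma}\label{lem:call}
Let $Q$ be a loaded $i$-queue. Let $X$ be a queue whose program has at least three
entries and begins with~$\one$. Then there is a sequence of
\[
  N_i ~=~ 4k\,(2^{i+1}-1)
\]
deletions, each using at least $2k$ comparisons, that takes a heap of shape $[X,Q]$
to one of shape $[X^*,Q^*]$. Here $Q^*$ is an $i$-queue with program $(\one,\one)$,
and the queue $X^*$ differs from~$X$ only in the first entry of its program.
\end{lemma}

\begin{proof}
We use induction on~$i$. Let the program of~$Q$ be $(e_1,\ldots,e_{4k+2})$. All its
entries are~$\one$, except possibly $e_1$ and~$e_2$, and except that
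$e_3=e_{2k+3}=[\prog(P_{i-1}),\nil]$ when $i\ge1$. We perform four rounds of steps
of~$Q$. The $j$-th of these steps consumes the entry in position~$j$, and at least
three entries remain before each step. The rules are chosen as follows.

\begin{enumerate}
\item In the first step of each round the partner is~$X$, and we use rule~(b). In
  the first round this is allowed because the head of~$X$ is~$\one$. In the other
  rounds it is allowed because $e_{k+1}=e_{2k+1}=e_{3k+1}=\one$, as $k\ge3$. Only
  the first entry of~$X$ changes.

\item Suppose $i\ge1$. In the third step of rounds one and three, the partner~$S_2$
  is an idle $(i-1)$-queue, and the entry consumed is $e_3$ or~$e_{2k+3}$. We use
  rule~(c), which makes $S_2$ a loaded $(i-1)$-queue.

\item Suppose $i\ge1$. Just before the third step of rounds two and four, the heap
  is $[S_2,Q]$, with $S_2$ loaded. The remaining program of~$Q$ begins with
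  $e_{k+3}=\one$ or $e_{3k+3}=\one$, and has at least $k\ge3$ entries. We apply the
  induction hypothesis with $S_2$ as the loaded queue and $Q$ in the role of~$X$.
  After $N_{i-1}$ deletions, $S_2$ is an $(i-1)$-queue with program $(\one,\one)$,
  and $Q$ has changed only in its first remaining entry. Now we perform the third
  step, which consumes that entry. The head of~$S_2$ is~$\one$, so rule~(b)
  applies, and it leaves $S_2$ an idle $(i-1)$-queue.

\item In all other steps we use rule~(a).
\end{enumerate}

After four rounds the members of~$Q$ are in their original positions, and $S_2$ is
an idle $(i-1)$-queue if $i\ge1$. The remaining program is
$(e_{4k+1},e_{4k+2})=(\one,\one)$. The number of deletions is $4k=N_0$ if $i=0$,
and $4k+2N_{i-1}=N_i$ otherwise.
\end{proof}

\subsection{Proof of the lower bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=k+3\lceil\log k\rceil$. The initial heap has shape $H_k=[X,Q]$, where $X$ is
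a queue with program $(\one,\one,\one)$, and $Q$ is a loaded $L$-queue whose first
two entries are~$\one$. The $L$ idle queues nested in~$Q$ have program
$(\one,\one)$. All remaining members of these $L+2$ queues are perfect binary trees
of rank $k+1$.

By Lemmas \ref{lem:keys}, \ref{lem:build} and~\ref{lem:call}, there are keys for
which we can build~$H_k$ and then perform $N=N_L\ge4k2^L$ deletions, each using at
least $2k$ comparisons.

We first count nodes. The shape $\prog(P_i)$ has $8k-1$ nodes of its own and, if
$i\ge1$, two copies of $\prog(P_{i-1})$. Hence
\begin{equation}\label{eq:progsize}
  |\prog(P_i)| ~=~ (8k-1)(2^{i+1}-1) ~<~ 16k\,2^i .
\end{equation}
Let $\sigma$ be the number of nodes of~$H_k$ outside $\prog(P_L)$. Then
$\sigma\le(L+2)\,k\,2^{k+1}=O(k^22^k)$. Since $2^L\ge k^32^k$, we have
$k^2\sigma=O(N)$. So $n_k=|H_k|$ satisfies $N\le n_k=O(N)=O(k^42^k)$.

In the rest of the proof, implied constants may depend on~$f$. Define
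$\eta(s)=\sum_{j:\,2^j\ge s}f(2^j)/2^j$. By~(\ref{eq:summable}), $\eta$ is bounded
and tends to zero. Rounding $s$ up to a power of two gives
\begin{equation}\label{eq:tail}
  \sum_{i\ge0}2^{-i}f(2^is) ~\le~ 2s\,\eta(s).
\end{equation}
In particular, $f(s)=o(s)$.

\begin{claim}\label{clm:charge}
The charge for building $H_k$ is $O(N\cdot E_k)$, where
\[
  E_k ~=~ 1+\frac{k\,f(n_k)}{n_k}+\sum_{i\ge0}2^{-i}f(16k\,2^i).
\]
\end{claim}

We apply Lemma~\ref{lem:build} with $T=H_k$. The term $n_kf(1)$ is $O(N)$. To bound
$\sum_vf(|T_v|)$, we divide the nodes into four groups.
\begin{itemize}
\item The nodes of one perfect member contribute at most
  $\sum_{j=1}^{k+1}2^{k+1-j}f(2^j)=O(2^k)$. There are $O(k^2)$ such members, for a
  total of $O(N)$.
\item There are $2^{L-i}$ copies of $\prog(P_i)$ in $\prog(P_L)$.
  By~(\ref{eq:progsize}), their own nodes contribute at most
  $2^{L-i}\cdot8k\,f(16k\,2^i)\le 2N\cdot2^{-i}f(16k\,2^i)$.
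\item The root of $\prog(P_L)$ has $k+2$ proper ancestors. They contribute at most
  $(k+2)f(n_k)$, which is $O(N\cdot kf(n_k)/n_k)$.
\item There remain $O(k^2)$ nodes, each with a subtree of at most $\sigma$ nodes.
  They contribute $O(k^2f(\sigma))=O(k^2\sigma)=O(N)$.
\end{itemize}
This proves Claim~\ref{clm:charge}.

The deletions cost at least $2kN$ and are charged at most $N g(n_k)$. Since $(f,g)$
is an amortized bound,
\[
  g(n_k) ~\ge~ 2k-O(E_k).
\]
By~(\ref{eq:tail}), $E_k\le1+2k\,\eta(n_k)+32k\,\eta(16k)=o(k)$. If
$f(n)=O(\log n)$, then the definition of~$E_k$ gives $E_k=O(\log k)$.

Finally, given a large~$n$, take the largest $k$ with $n_k\le n$. Then
$2^k\le n<n_{k+1}=O(k^42^k)$, so $k=\log n-O(\log\log n)$. Both assertions follow,
because $g(n)\ge g(n_k)$.
\end{proof}

\subsection{All logarithmic bounds}

For weight-biased heaps, the bounds of~\cite{Sch24} allow a smaller constant for
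deletions in exchange for a larger constant for melds. Rank-biased heaps have no
such trade-off.

\begin{theorem}\label{thm:pairs}
Fix a tie rule, and let $a,c\ge0$. The functions $f(n)=a\log(n+1)$ and
$g(n)=c\log(n+1)$ form an amortized bound for leftist heaps if and only if $a\ge1$
and $c\ge2$.
\end{theorem}

\begin{proof}
Sufficiency is due to Schoenmakers~\cite{Sch24}: take the rank of a heap as its
potential. Creating a one-item heap then has amortized cost~$1$, and a meld with
result~$z$ has amortized cost~$r(z)$. A deletion from a heap with left subtree~$t$,
with result~$z$, has amortized cost $r(t)+r(z)-1$.

Theorem~\ref{thm:main} shows that $c\ge2$ is necessary. For~$a$, insert $n$ keys in
increasing order. Each new node is compared with the entire spine, and replaces an
empty subtree of least depth. So the depths of the empty subtrees always differ by
at most one, and the heap with $j$ items has rank $\lfloor\log(j+1)\rfloor$. The
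total cost is $n\log n-O(n)$, which forces $a\ge1$.
\end{proof}

\section{Upper bound for heaps with rounded weights}\label{sec:rounded}

A rank occupies about $\log\log n$ bits, whereas the size stored by a weight-biased
heap occupies $\log n$ bits. This section shows that a few leading bits of a weight
give nearly all the benefit.

Fix an integer $b\ge1$, and let $\lfloor s\rfloor_b$ denote $s$ rounded down to $b$
significant binary digits. Define $w(\nil)=1$, and let
$w(x)=\lfloor w(t)+w(u)\rfloor_b$ when $x$ has subtrees $t$ and~$u$. The {\em
$b$-rounded heap} is Algorithm~\ref{alg:meld} with $w$ stored and compared in place
of the rank. Since $w(x)\le|x|+1$, the field takes $\log\log n+b+O(1)$ bits.

\begin{theorem}\label{thm:rounded}
The right spine of a $b$-rounded heap with $n$ items has at most $\log(n+1)$ nodes.
Moreover, $b$-rounded heaps have the amortized bound
\[
  f(n) ~=~ g(n) ~=~ \log_\varphi(n+1)+2^{3-b}\log(n+1).
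\]
\end{theorem}

The proof adds a rounding error to the induction that Schoenmakers~\cite{Sch24}
gave for exact weights. Let $\alpha=\varphi^{2\varphi-1}\approx2.93$ and
$\beta=\varphi^{\varphi+2}\approx5.70$, so that
$\log_\alpha s+2\log_\beta s=\log_\varphi s$. We use the inequality of Kaldewaij
and Schoenmakers~\cite{KS}, which states that for all $p,q>0$,
\begin{equation}\label{eq:KS}
  \log_\beta\frac{\beta q}{p+q} ~\le~ \log_\alpha\frac{p+q}{p}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rounded}]
Let $\ell(x)$ be the length of the right spine of~$x$. Suppose $x$ has left
subtree~$t$ and right subtree~$u$. The number $2w(u)$ has at most $b$ significant
digits and is at most $w(t)+w(u)$, so $w(x)\ge2w(u)$. Thus
$\ell(x)\le\log w(x)\le\log(|x|+1)$.

Put $\psi(p,q)=\max\{0,\log_\beta(\beta q/(p+q))\}$. The potential $\Phi(x)$ is the
sum of $\psi(w(t),w(u))$ over the nodes of~$x$, where $t$ and~$u$ are the left and
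right subtrees of the node. The definition of~$\psi$ and
inequality~(\ref{eq:KS}) give
\begin{equation}\label{eq:psi}
  1-\psi(p,q)+\log_\beta q ~\le~ \log_\beta(p+q)
  \qquad\text{and}\qquad
  \psi(p,q)+\log_\alpha p ~\le~ \log_\alpha(p+q).
\end{equation}
Of the two orders of a pair of siblings, the one with the larger weight on the left
has the smaller or equal value of~$\psi$. Exchanging siblings of equal weight does
not change~$\Phi$, so we may analyze a meld as if it ran to the end of both spines.

Write $x\bowtie y$ for the result of a meld, and let
$A(x,y)=\ell(x)+\ell(y)+\Phi(x\bowtie y)-\Phi(x)-\Phi(y)$. With
$\epsilon=2^{1-b}$, we prove by induction that
\begin{equation}\label{eq:induction}
  A(x,y) ~\le~ \log_\alpha w(x\bowtie y)+\log_\beta w(x)+\log_\beta w(y)
     +2\epsilon\,(\ell(x)+\ell(y)).
\end{equation}
Both sides vanish if both heaps are empty. Otherwise, suppose the root of~$x$ comes
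first. Let $t$ and~$u$ be its left and right subtrees, and let $z=u\bowtie y$. By
the induction hypothesis and~(\ref{eq:psi}),
\begin{align*}
  A(x,y) &\le A(u,y)+1-\psi(w(t),w(u))+\psi(w(z),w(t))\\
  &\le \log_\alpha(w(z)+w(t))+\log_\beta(w(t)+w(u))+\log_\beta w(y)
      +2\epsilon\,(\ell(x)+\ell(y)-1).
\end{align*}
Now $w(z)+w(t)\le(1+\epsilon)\,w(x\bowtie y)$ and
$w(t)+w(u)\le(1+\epsilon)\,w(x)$. Since $\ln\alpha>1$ and $\ln\beta>1$, each factor
$1+\epsilon$ contributes at most~$\epsilon$. This proves~(\ref{eq:induction}).

If the result has $n$ items, then all three weights in~(\ref{eq:induction}) are at
most $n+1$, and so $A(x,y)\le\log_\varphi(n+1)+4\epsilon\log(n+1)=f(n)$. A deletion
discards the nonnegative potential of the root and performs one meld. A one-item
heap has potential $\psi(1,1)\le1\le f(1)$.
\end{proof}

\section{Conclusion and open questions}

The leading constants for leftist heaps are now known: $1$ for a meld and $2$ for a
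deletion. Theorem~\ref{thm:main} does not determine the next term.

\begin{question}
If melds have amortized cost $O(\log n)$, must deletions have amortized cost at
least $2\log n-O(1)$? Does the answer depend on the tie rule?
\end{question}

There is also a narrow range of functions that are sublinear but
violate~(\ref{eq:summable}).

\begin{question}
Does the bound $g(n)\ge(2-o(1))\log n$ hold whenever $f(n)=o(n)$?
\end{question}

Finally, the constant in Theorem~\ref{thm:rounded} is below~$2$ once $b\ge4$. For
$b=1$ the logarithm of the stored weight is the Strahler number of the tree, and
the field is no longer than a rank.

\begin{question}
What is the amortized cost of a deletion from a $1$-rounded heap?
\end{question}

\end{document}
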